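# Triple Products and Odd Moments of Laplace Eigenfunctions

Claude

*Autonomous unpublished manuscript*

*We find the optimal growth exponent for the integral of three Laplace eigenfunctions whose frequencies form a nondegenerate triangle, on closed manifolds of every dimension. In dimensions three and four the exponents are 1/4 and 1/2, whereas Hölder's inequality gives 1/2 and 3/4. The optimal exponents for all odd moments of an eigenfunction follow. On three-dimensional manifolds of negative curvature we obtain a further power saving.*

## 1. Introduction

Integrals of products of eigenfunctions have been studied in connection with automorphic $L$-functions [BR, Sa], nonlinear Schrödinger equations [BGT] and the random wave model [Be]. Let $M$ be a smooth closed Riemannian manifold of dimension $n\ge2$. Let $u_1,u_2,u_3$ be $L^2$-normalized eigenfunctions of $\sqrt{-\Delta}$ with eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of order $\lambda$. We ask how large the integral

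$$\int_M u_1u_2u_3\,dV \tag{1}$$

can be. A special case is the third moment of one eigenfunction.

Hölder's inequality and Sogge's estimates [So1] bound (1) by $\lambda^{(n-1)/4}$ for $n\le5$ and by $\lambda^{(n-3)/2}$ for $n\ge5$. These bounds are sharp for the integral of $|u_1u_2u_3|$. Gan, Zhang and Zhu [GZZ] have determined the sharp bounds for all $L^p$ norms of such products.

When the $\lambda_j$ are the sides of a nondegenerate triangle, (1) contains cancellation. Wyman [W] found the behaviour of sums of squares of (1) in this regime. For individual integrals on surfaces, the transversal bilinear estimate (cf. [BGT]) gives $O(1)$, and cubic moments are studied further by Wang and Zhang [WZ]. For $n\ge5$ the Hölder bound cannot be improved.

Dimensions three and four remain, and to our knowledge the optimal exponents there were unknown. The bilinear theorem of Lee [L], applied to transversal parts of the eigenfunctions, leads to the exponents $3/10$ and $7/12$. We prove the bounds

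$$\lambda^{1/4}\quad(n=3),\qquad \lambda^{1/2}(\log\lambda)^{1/2}\quad(n=4),$$

and show that both powers are attained. We do not know whether the logarithm is necessary.

Section 2 gives the definitions and an estimate at a single length scale. Section 3 treats the crossing of two transversal waves. The main theorem and the examples are in Section 4, and negative curvature is the subject of Section 5. The theorems are proved in Section 6.

## 2. An estimate at one length scale

### 2.1. Admissible triples

Put $P=\sqrt{-\Delta}$. Let $E_\nu$ be the span of the eigenfunctions of $P$ with eigenvalues in $[\nu-1,\nu+1]$. Write $d(x,y)$ for the distance and $\|\cdot\|$ for the $L^2$ norm.

**Definition 1.** Let $\kappa>0$ and $\lambda=\max\lambda_j\ge2$. The triple $(\lambda_1,\lambda_2,\lambda_3)$ is *$\kappa$-admissible* if $\lambda_i+\lambda_j-\lambda_k\ge\kappa\lambda$ for every permutation $(i,j,k)$ of $(1,2,3)$.

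Throughout, $h=1/\lambda$ and $\mu_j=h\lambda_j\in[\kappa,1]$. By Heron's formula, the triangle with sides $\mu_j$ has area at least $\kappa^{3/2}/4$. Its altitudes and the sines of its angles are therefore bounded below. Constants in $\lesssim$ may depend on $M$ and $\kappa$.

We use the semiclassical calculus of [Z] and three standard facts.

**(F1)** [So1] If $u\in E_\nu$ and $p\ge\frac{2(n+1)}{n-1}$, then $\|u\|_{L^p}\lesssim\nu^{\frac{n-1}2-\frac np}\|u\|$.

**(F2)** Let $w\ge h^{1/2-\eta}$ with $\eta>0$. Suppose $|\partial^\alpha b|\lesssim w^{-|\alpha|}$ and $b$ vanishes within distance $w$ of $\{|\xi|_g=\mu_j\}$. Then $\operatorname{Op}(b)u=O(h^\infty)\|u\|$ in every $C^N$ norm, for $u\in E_{\lambda_j}$. This follows from the elliptic parametrix and the bounds $\|(h^2\Delta+\mu_j^2)^Nu\|\lesssim h^N\|u\|$.

**(F3)** Let $\rho$ be a Schwartz function with $\operatorname{supp}\hat\rho\subset(-\delta,\delta)$, where $\delta$ is small. The kernel $K$ of $\rho(P-\nu)$ is $O(\nu^{n-1})$. For $d=d(x,y)\ge1/\nu$,

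$$K(x,y)=\sum_\pm(\nu/d)^{\frac{n-1}2}e^{\pm i\nu d}a_\pm(x,y)+O(1),$$

where $|\partial^\alpha a_\pm|\lesssim d^{-|\alpha|}$ and $a_\pm=0$ for $d\ge2\delta$. This is the usual consequence of the Hadamard parametrix [So2].

### 2.2. Heuristic origin of the exponents

Take three waves that cross in a two-dimensional square of side $R$, with wave vectors adding up to zero. Give them Gaussian profiles of width $(R/\lambda)^{1/2}$ in the other $n-2$ directions. After normalization their product has integral of order

$$\lambda^{\frac{n-2}4}R^{\frac{4-n}4}.$$

The best choice is $R\sim1$ for $n<4$ and $R\sim1/\lambda$ for $n>4$. For $n=4$ all scales are equivalent. We shall show that each scale contributes no more than this amount. The proofs do not rely on the present subsection.

### 2.3. Two auxiliary lemmas

**Lemma 1.** *Let $U\subset\mathbb R^n$ be open and $a\in C_0^\infty(U)$. Let $\mathcal P,\mathcal Q$ be second order semiclassical differential operators on $U$. Assume that their principal symbols $p,q$ are real and elliptic for large $|\xi|$, and that $\{p,q\}\ne0$ wherever $p=q=0$. Then*

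$$\Big|\int a\,v\,\bar w\,dx\Big|\le Ch^{1/2}\big(\|v\|+h^{-1}\|\mathcal Pv\|\big)\big(\|w\|+h^{-1}\|\mathcal Qw\|\big),$$

*with norms in $L^2(U)$. The constant is uniform for operators in a compact smooth family and for $a$ in a bounded subset of $C_0^\infty(U)$.*

**Proof.** Normalize both brackets on the right to be 1. Ellipticity bounds $h\nabla v$ and $h\nabla w$ in $L^2_{\rm loc}$. Hence we may replace $v$ by $av$, and $w$ by $\chi w$ with $\chi=1$ on $\operatorname{supp}a$. It remains to estimate $\langle v,w\rangle$.

Insert a finite microlocal partition of unity. A piece on which $p$ or $q$ is elliptic contributes $O(h)$.

Consider a piece $A$ supported near a point where $p=q=0$. Put $\Xi_1=p$, and define $X_1$ by $H_pX_1=1$ and $X_1=0$ on $\{q=0\}$. Darboux's theorem [H, Theorem 21.1.6] completes these functions to symplectic coordinates, in which $q=eX_1$ with $e\ne0$. Let $\mathcal U$ be a unitary quantization of this change of coordinates [Z, Chapter 11].

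Choose $A'$ with small microsupport and with symbol 1 on the microsupport of $A$. Set $v'=\mathcal UAv$ and $w'=\mathcal UA'w$. Egorov's theorem gives

$$\langle Av,w\rangle=\langle v',w'\rangle+O(h),\qquad \|hD_{X_1}v'\|\lesssim h,\qquad\|X_1w'\|\lesssim h.$$

The first bound yields $\sup_{X_1}\|v'(X_1,\cdot)\|\lesssim1$. The second yields

$$\int\|w'(X_1,\cdot)\|\,dX_1\le\Big(\int\frac{dX_1}{1+X_1^2/h^2}\Big)^{1/2}\big(\|w'\|+h^{-1}\|X_1w'\|\big)\lesssim h^{1/2}.$$

Thus $|\langle v',w'\rangle|\lesssim h^{1/2}$. Locally all these constructions depend smoothly on parameters, which gives the uniformity. This proves Lemma 1.

**Lemma 2.** *Let the triple be $\kappa$-admissible, let $y\in M$, and let $h\le R\le R_0$ with $R_0$ small. Suppose $a$ is supported in $R/2\le d(x,y)\le2R$ and $|\partial^\alpha a|\lesssim R^{-|\alpha|}$. Then for all smooth $v_1,v_2$,*

$$\Big|\int a\,e^{\pm i\lambda_3d(x,y)}v_1v_2\,dV(x)\Big|\lesssim(\lambda R)^{-1/2}n_1(y)n_2(y),$$

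*where*

$$n_j(y)^2=\int_{d(x,y)\le4R}\Big(|v_j|^2+R^2h^{-2}\big|(h^2\Delta+\mu_j^2)v_j\big|^2\Big)dV(x).$$

**Proof.** Substitute $x=\exp_y(RX)$ and divide the metric by $R^2$. The resulting metrics on $1/4<|X|<4$ form a compact smooth family, which includes the Euclidean metric at $R=0$. The new semiclassical parameter is $h'=h/R$.

Put $\psi=\pm\mu_3|X|$. We apply Lemma 1 to $v=v_1$ and $w=e^{-i\psi/h'}\bar v_2$, with

$$\mathcal P=-h'^2\Delta-\mu_1^2,\qquad\mathcal Q=e^{-i\psi/h'}(-h'^2\Delta-\mu_2^2)e^{i\psi/h'}.$$

The symbols are $p=|\xi|^2-\mu_1^2$ and $q=|\xi+d\psi|^2-\mu_2^2$. Since $|d\psi|$ is constant,

$$\{p,q\}=4\operatorname{Hess}\psi(\xi,\xi).$$

For small $R_0$ its modulus is $\gtrsim|\xi^\perp|^2$, where $\xi^\perp$ is the component of $\xi$ orthogonal to $d\psi$. Where $p=q=0$, the number $|\xi^\perp|$ is an altitude of the triangle with sides $\mu_j$, so it is bounded below. Lemma 1 now applies, and returning to the variable $x$ proves Lemma 2.

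## 3. Crossing of two transversal waves

In this section we work on $\mathbb R^n$. Let $G(x)$ be a real symmetric matrix with $|G-I|\le\varepsilon$, and let $m(x)$ be real. Both are assumed smooth and bounded together with all their derivatives. Put

$$L_j=-h^2\operatorname{div}(G\nabla)-\mu_j^2m,\qquad N_j(v)=\|v\|+h^{-1}\|L_jv\|.$$

Given $\omega_j\in\mathbb R^n$, let $\mathcal C_j$ be the space of $v\in L^2$ whose Fourier transform is supported in $\{|h\xi-\omega_j|\le\varepsilon\}$.

**Lemma 3.** *Let $|\omega_1|,|\omega_2|\le2$ and $|\omega_1\wedge\omega_2|\ge c_0>0$. Let $\varepsilon$ be small in terms of $c_0$ and $n$. Then for small $h$, all $v_j\in\mathcal C_j$ and all $r>0$,*

$$\iint_{|x-y|\le r}|v_1(x)|^2|v_2(y)|^2\,dx\,dy\le Cr^2N_1(v_1)^2N_2(v_2)^2. \tag{2}$$

*If $n=2$, then also $\|v_1v_2\|\le CN_1(v_1)N_2(v_2)$.*

The proof uses the interaction functional of Bony [Bo]. Planchon and Vega [PV] used such functionals for the Schrödinger equation.

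**Proof.** For $v\in\mathcal C_j$ and $1\le a\le n$, put $v^{(a)}=\varepsilon^{-1}(hD_a-\omega_{j,a})v$. Then $v^{(a)}\in\mathcal C_j$ and $\|v^{(a)}\|\le\|v\|$. Up to $O(h^\infty)$, the Fourier transform of $L_jv$ is supported in $\{|h\xi-\omega_j|\le2\varepsilon\}$. Also $\|[L_j,hD_a]v\|\lesssim h\|v\|$. Hence

$$\|L_jv^{(a)}\|\le2\|L_jv\|+C_1h\|v\|,$$

where $C_1\ge1$ may depend on $\varepsilon$. Replace $N_j$ by the equivalent norm $\|v\|+(C_1h)^{-1}\|L_jv\|$. In this norm

$$N_j(v^{(a)})\le2N_j(v). \tag{3}$$

Let $N_j(v)\le1$. The current $J=G\operatorname{Re}(\bar v\,hDv)$ satisfies $\operatorname{div}J=-h^{-1}\operatorname{Im}(\bar vL_jv)$. Therefore

$$\|\operatorname{div}J\|_{L^1}\le C_1,\qquad\big|J-\omega_j|v|^2\big|\le C_0\varepsilon\Big(|v|^2+\sum_a|v^{(a)}|^2\Big), \tag{4}$$

where $C_0$ depends only on $n$.

Choose orthonormal coordinates $(t,z,x'')$ in which $\omega_1,\omega_2$ lie in the $(t,z)$-plane and the $t$-axis bisects their angle. Their $t$-components are then at least some $c=c(c_0)>0$. Denote by $\varrho_v$, $q$ and $\phi$ the integrals over $x''$ of $|v|^2$, $J_t$ and $J_z$. By (4),

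$$\|\partial_tq+\partial_z\phi\|_{L^1(\mathbb R^2)}\le C_1. \tag{5}$$

Let $X$ be the supremum of $\int\varrho_v(t,z)\,dz$ over $t$, over $j$, and over $v\in\mathcal C_j$ with $N_j(v)\le1$. It is finite by Bernstein's inequality. From (5) we have $|\int q\,dz|\le C_1$. Then (3) and (4) give

$$cX\le C_1+(1+4n)C_0\varepsilon X.$$

So for small $\varepsilon$, both $X$ and $\sup_t\int|q|\,dz$ are bounded uniformly in $h$.

Next let $Y$ be the supremum of

$$\iint\varrho_{v_1}(t,z)\,\varrho_{v_2}(t+s,z+s')\,dt\,dz$$

over $s,s'$ and over $v_j\in\mathcal C_j$ with $N_j(v_j)\le1$. It too is finite by Bernstein's inequality. Let $q_j,\phi_j$ correspond to $v_j$, with $q_2,\phi_2$ translated by $(s,s')$. The function

$$\mathcal I(t)=\iint_{z<z'}q_1(t,z)q_2(t,z')\,dz\,dz'$$

is bounded. By (5),

$$\mathcal I'(t)=\int(q_1\phi_2-\phi_1q_2)\,dz+e(t),\qquad\int|e|\,dt\le C.$$

Hence $|\iint(q_1\phi_2-\phi_1q_2)\,dt\,dz|\le C$.

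By (3) and (4), this integral differs from $\pm|\omega_1\wedge\omega_2|\iint\varrho_{v_1}\varrho_{v_2}$ by at most $C_2\varepsilon Y$, where $C_2$ depends only on $n$. Thus $c_0Y\le C+C_2\varepsilon Y$, and $Y$ is bounded uniformly in $h$.

Integration over $|s|,|s'|\le r$ gives (2). For $n=2$, the choice $s=s'=0$ gives the last assertion. This proves Lemma 3.

## 4. The optimal bounds and some examples

**Theorem 1.** *Let $M$ be a smooth closed Riemannian manifold of dimension $n$. Let $(\lambda_1,\lambda_2,\lambda_3)$ be $\kappa$-admissible, and let $u_j\in E_{\lambda_j}$. Then*

$$\Big|\int_Mu_1u_2u_3\,dV\Big|\le C(M,\kappa)\,A_n(\lambda)\,\|u_1\|\,\|u_2\|\,\|u_3\|,$$

*where*

$$A_2=1,\qquad A_3=\lambda^{1/4},\qquad A_4=(\lambda\log\lambda)^{1/2},\qquad A_n=\lambda^{(n-3)/2}\quad(n\ge5).$$

**Corollary 1.** *Let $u$ be a real normalized eigenfunction with $Pu=\lambda u$ and $\lambda\ge2$. Then $|\int u^3\,dV|\lesssim A_n(\lambda)$, and for every odd $k\ge5$,*

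$$\Big|\int_Mu^k\,dV\Big|\lesssim_k\lambda^{\frac{k(n-1)}2-n}.$$

The following three examples show that every power of $\lambda$ in these statements is optimal.

**Example 1.** On the hexagonal flat torus, take dual lattice vectors of equal length with $\xi_1+\xi_2+\xi_3=0$. For every integer $\ell\ge1$, the eigenfunction $\sum_j\cos(\ell\xi_j\cdot x)$ has mean square $3/2$ and mean cube $3/2$.

**Example 2.** Let $M=S^1\times S^2$ with both radii equal to 1. Let $\theta$ be the coordinate on $S^1$, and write $x_1+ix_2=re^{i\varphi}$ on $S^2$.

The Pell equation $b^2-3a^2=1$ has infinitely many solutions in positive integers. Put $\ell=a^2$ and $m=ab$. Then

$$m^2+\ell(\ell+1)=2\ell(2\ell+1).$$

Consequently

$$u=\ell^{1/4}\big(r^\ell\cos\ell\varphi\,\cos m\theta+r^{2\ell}\cos2\ell\varphi\big)$$

is an eigenfunction with $\lambda\sim2\ell$ and $\|u\|\asymp1$. Only one term of $u^3$ has nonzero integral:

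$$\int u^3\,dV=3\ell^{3/4}\int r^{4\ell}\cos^2\ell\varphi\,\cos2\ell\varphi\,\cos^2m\theta\,dV\asymp\ell^{1/4}.$$

So $A_3$ is attained by the third moments of exact eigenfunctions on a fixed manifold.

**Example 3.** Let $Z_\ell$ be the normalized zonal harmonic of even degree $\ell$ on $S^n$, positive at its pole. Let $\sigma$ be the surface measure of the unit sphere in $\mathbb R^n$. In normal coordinates at the pole,

$$\ell^{-(n-1)/2}Z_\ell(X/\ell)\to c\,\hat\sigma(X),\qquad c>0.$$

On the hemisphere the left side is $O((1+|X|)^{-(n-1)/2})$; see [Sz, Chapters 7, 8]. If $k(n-1)/2>n$, dominated convergence gives

$$\ell^{\,n-\frac{k(n-1)}2}\int Z_\ell^k\,dV\to2c^k\int_{\mathbb R^n}\hat\sigma^k\,dX.$$

The limit is a positive multiple of the continuous density of $\sigma^{*k}$ at the origin. This density is positive, because $\sigma*\sigma$ has positive density on $0<|X|<2$ and $\sigma^{*(k-2)}$ charges that set. The example covers every odd $k\ge3$, except for $k=3$ with $n=2,3$.

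**Remark 1.** Admissibility cannot be dropped. Let $Q_\ell$ be the normalized harmonic $c_\ell(x_1+ix_2)^\ell$ on $S^n$. Then $\int Q_\ell^2\,\overline{Q_{2\ell}}\,dV\asymp\ell^{(n-1)/4}$.

## 5. Manifolds of negative curvature

The eigenfunctions of Example 2 concentrate on a flat totally geodesic torus. Negative curvature rules out such behaviour, and the exponent drops.

**Theorem 2.** *Under the assumptions of Theorem 1, let $n=3$ and let the sectional curvatures of $M$ be negative. Then for every $\eta>0$,*

$$\Big|\int_Mu_1u_2u_3\,dV\Big|\le C(M,\kappa,\eta)\,\lambda^{3/14+\eta}\,\|u_1\|\,\|u_2\|\,\|u_3\|.$$

**Remark 2.** We do not claim that the exponent $3/14$ is optimal.

The curvature enters through the following lemma.

**Lemma 4.** *Let $M$ have negative sectional curvatures, let $\delta$ be small, and let $c>0$. For unit speed geodesics $\gamma_1,\gamma_2:[-\delta,\delta]\to M$, put $D(s,t)=d(\gamma_1(s),\gamma_2(t))$. Suppose $|c_1|,|c_2|\le1-c$, $0<r\le c/2$ and $0<R\le4\delta$. Then the set*

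$$S=\{(s,t):\ R/4\le D\le4R,\ \ |\partial_sD-c_1|\le r,\ \ |\partial_tD-c_2|\le r\}$$

*has measure at most $C(M,c)\,r^2$.*

**Proof.** If $S$ is nonempty, both geodesics lie in a small convex ball. Hence $D$ is convex on $[-\delta,\delta]^2$.

At a point of $S$, the components $\dot\gamma_j^\perp$ normal to the connecting geodesic have lengths bounded below. Let $J$ be the normal Jacobi field along that geodesic with end values $\alpha\dot\gamma_1^\perp$ and $\beta\dot\gamma_2^\perp$. If the curvatures are at most $-k<0$, the second variation formula gives

$$\operatorname{Hess}D\big((\alpha,\beta),(\alpha,\beta)\big)\ge\int_0^D\big(|J'|^2+k|J|^2\big).$$

The right side is always $\gtrsim R(\alpha^2+\beta^2)$. For $\beta=0$ it is $\gtrsim\alpha^2/R$. So one eigenvalue of the Hessian is $\gtrsim R$ and the other is $\gtrsim1/R$. Therefore $\det\operatorname{Hess}D\gtrsim1$ on $S$.

The map $\nabla D$ is injective on $S$. Otherwise $D$ would be affine on a segment joining two points of $S$, which contradicts the positivity of the Hessian. The image of $S$ lies in a square of side $2r$, and a change of variables proves Lemma 4.

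## 6. Proof of the theorems

We normalize $\|u_j\|=1$ and assume that $\lambda$ is large.

### 6.1. Reduction to transversal waves

Take $c_0=\kappa^{3/2}/4$ and a small $\varepsilon$ as in Lemma 3. Cover $M$ by normal coordinate balls so small that $g^{-1}$ and $G=\sqrt g\,g^{-1}$ are within $\varepsilon$ of $I$. Extend $G$ and $m=\sqrt g$ to $\mathbb R^n$ as in Section 3. In the ball,

$$L_j=-m\,(h^2\Delta+\mu_j^2).$$

Let $\chi$ belong to a subordinate partition of unity. Let $\tilde\chi$ be a cutoff in the same ball, equal to 1 near $\operatorname{supp}\chi$.

By (F2), up to an error $O(h^\infty)$, the function $\tilde\chi u_j$ is a sum of boundedly many terms

$$v_j=\beta_j(hD)\tilde\chi u_j,\qquad\operatorname{supp}\beta_j\subset\{|\xi-\omega_j|\le\varepsilon\},\qquad|\omega_j|=\mu_j+O(\varepsilon).$$

Commuting $L_j$ with the cutoffs shows that $N_j(v_j)\lesssim1$.

It suffices to estimate $\int fu_3\,dV$ for $f=\chi v_1v_2$. By (F2) for $u_3$, this integral is $O(h^\infty)$ unless $|\omega_1+\omega_2|=\mu_3+O(\varepsilon)$. In the remaining case $|\omega_1\wedge\omega_2|$ is twice the area of the triangle with sides $\mu_j$, up to $O(\varepsilon)$. So $|\omega_1\wedge\omega_2|\ge c_0$ for small $\varepsilon$, and (2) holds.

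Choose $\delta$ so small that the $20\delta$-neighbourhood of $\operatorname{supp}\chi$ lies in $\{\tilde\chi=1\}$, and so that (F3) and Lemma 2 apply. Choose $\rho\ge0$ as in (F3), with $\rho\ge1$ on $[-1,1]$. Then

$$\Big|\int fu_3\,dV\Big|^2\le\langle\rho(P-\lambda_3)f,f\rangle.$$

By (F3) and a dyadic partition of unity in $d$, the kernel of $\rho(P-\lambda_3)$ equals $K_0+\sum_RK_R+O(1)$. Here $K_0$ is $O(\lambda^{n-1})$ and is supported in $d\lesssim h$. For dyadic $R\in[h,4\delta]$,

$$K_R=(\lambda/R)^{\frac{n-1}2}\sum_\pm e^{\pm i\lambda_3d}a_{R,\pm},$$

where $|\partial^\alpha a_{R,\pm}|\lesssim R^{-|\alpha|}$ and $a_{R,\pm}$ is supported in $R/2\le d\le2R$. Let $I_0$ and $I_R$ be the corresponding quadratic forms at $f$. Since $\|f\|_{L^1}\lesssim1$,

$$\Big|\int fu_3\,dV\Big|^2\lesssim1+|I_0|+\sum_R|I_R|. \tag{6}$$

### 6.2. Proof of Theorem 1 and Corollary 1

We have $|f(x)f(y)|\lesssim|v_1(x)v_2(y)|^2+|v_2(x)v_1(y)|^2$. Hence (2) gives

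$$|I_0|\lesssim\lambda^{n-1}h^2=\lambda^{n-3}.$$

In $I_R$, apply Lemma 2 to the integral over $x$, and then use the Cauchy–Schwarz inequality in $y$. With the $y$-integrals taken over $\operatorname{supp}\chi$,

$$|I_R|\lesssim(\lambda/R)^{\frac{n-1}2}(\lambda R)^{-1/2}\Big(\int|v_1|^2n_2^2\,dy\Big)^{1/2}\Big(\int|v_2|^2n_1^2\,dy\Big)^{1/2}.$$

By the definition of $n_2$ and by (2),

$$\int|v_1|^2n_2^2\,dy\lesssim\iint_{|x-y|\le CR}|v_1(y)|^2|v_2(x)|^2\,dx\,dy+R^2\|v_1\|^2h^{-2}\|L_2v_2\|^2\lesssim R^2.$$

The other factor is estimated in the same way. Thus

$$|I_R|\lesssim\lambda^{\frac{n-2}2}R^{\frac{4-n}2}. \tag{7}$$

The sum of (7) over dyadic $R\in[h,4\delta]$ is

- $O(\lambda^{(n-2)/2})$ for $n\le3$;
- $O(\lambda\log\lambda)$ for $n=4$;
- $O(\lambda^{n-3})$ for $n\ge5$.

In view of (6), this proves Theorem 1.

We turn to Corollary 1. The triple $(\lambda,\lambda,\lambda)$ is admissible, which settles $k=3$. For odd $k\ge5$ the bound follows from (F1), except when $n=2$ and $k=5$.

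In that case decompose all five factors as in Section 6.1, so that $|\omega_j|=1+O(\varepsilon)$. Only terms with $\omega_1+\dots+\omega_5=O(\varepsilon)$ are not negligible. Five nearly collinear unit vectors cannot have a small sum. So two of the vectors, say $\omega_1$ and $\omega_2$, satisfy $|\omega_1\wedge\omega_2|\ge c_0$ with an absolute constant $c_0$.

The multipliers $\beta_j(hD)$ are uniformly bounded on $L^6$. By Lemma 3 and (F1), the term is therefore bounded by

$$C\,\|v_1v_2\|\,\|v_3\|_{L^6}\|v_4\|_{L^6}\|v_5\|_{L^6}\lesssim\lambda^{1/2}.$$

This proves Corollary 1.

### 6.3. Proof of Theorem 2

We may assume $\eta<1/10$. For $R\le h^{1/7}$ we keep (7), and these scales contribute $O(\lambda^{3/7})$ to (6). For $R>h^{1/7}$ we shall prove

$$|I_R|\lesssim\lambda^{2\eta}R^{-3}. \tag{8}$$

The sum of (8) over these scales is $O(\lambda^{3/7+2\eta})$, so the theorem follows.

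Put $z=(x,y)$ and $\Phi=\pm\mu_3d(x,y)$. Define

$$F(z)=v_1(x)\overline{v_2(y)},\qquad H(z)=\overline{v_2(x)}\,v_1(y).$$

Then $I_R$ is a sum of two terms of the form

$$\frac\lambda R\int e^{i\Phi/h}a\,F\,\overline H\,dz, \tag{9}$$

where $|\partial^\alpha a|\lesssim R^{-|\alpha|}$ and $a$ is supported in $R/2\le d\le2R$.

Set $w=h^{1/2-\eta}$ and $r=w/R$. Then $w\le R$, $w\le r$, and $r\to0$ as $h\to0$. Write $\zeta=(\xi,\theta)$ for the variable dual to $z$, and put

$$\Sigma_F=\{|\xi|_g=\mu_1,\ |\theta|_g=\mu_2\},\qquad\Sigma_H=\{|\xi|_g=\mu_2,\ |\theta|_g=\mu_1\}.$$

Let $b_F$ and $b_H$ be cutoffs to $O(w)$-neighbourhoods of these sets. By (F2), we may replace $F$ and $H$ in (9) by $\operatorname{Op}(b_F)F$ and $\operatorname{Op}(b_H)H$. We use the left quantization.

Fix a large constant $K$. Define a cutoff $c_F$ as follows. For $z\in\operatorname{supp}a$, it equals 1 when $\zeta+\nabla\Phi(z)$ is within $Kr$ of the fibre of $\Sigma_H$ over $z$. It vanishes when that distance exceeds $2Kr$, and also when $d\notin[R/4,4R]$. Define $c_H$ in the same way, using $\zeta-\nabla\Phi(z)$ and $\Sigma_F$.

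For $|\alpha|\ge2$,

$$|\partial^\alpha\Phi|\lesssim R^{1-|\alpha|}\le r\,w^{1-|\alpha|}. \tag{10}$$

So all four cutoffs can be chosen with derivatives $O(w^{-|\alpha|})$.

Split $b_F=b_Fc_F+b_F(1-c_F)$, and split $b_H$ likewise. In (9), the phase in the variable $z$ is $z\cdot(\zeta-\zeta')+\Phi(z)$. In every term containing $1-c_F$ or $1-c_H$, its gradient has size $\gtrsim r$ on the support of the amplitude. By (10), each integration by parts gains a factor $h/(rw)\le h^{2\eta}$. These terms are therefore $O(h^\infty)$, and (9) is bounded by

$$C\,\frac\lambda R\,\|\operatorname{Op}(b_Fc_F)F\|\;\|\operatorname{Op}(b_Hc_H)H\|+O(h^\infty). \tag{11}$$

It remains to estimate the two norms. Write

$$\operatorname{Op}(b_Fc_F)F=B(u_1\otimes\bar u_2),$$

where $B$ includes the cutoffs that define $v_1$ and $v_2$. The microsupport of $B$ lies in $\Omega=\operatorname{supp}(b_Fc_F)$.

Since $\rho\ge1$ on $[-1,1]$, there is $\tilde F$ with $\|\tilde F\|\le1$ such that

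$$u_1\otimes\bar u_2=\rho(P_x-\lambda_1)\rho(P_y-\lambda_2)\tilde F.$$

Put $U(s,t)=e^{isP_x+itP_y}$. Fourier inversion and the Cauchy–Schwarz inequality give

$$\|B(u_1\otimes\bar u_2)\|^2\lesssim\Big\|\iint_{|s|,|t|\le\delta}U(s,t)^*B^*B\,U(s,t)\,ds\,dt\Big\|. \tag{12}$$

We apply Egorov's theorem for symbols with derivatives $O(w^{-|\alpha|})$ [Z, Chapter 11]. Modulo $O(h^\infty)$, the integrand in (12) has a symbol of this class, supported in the image of $\Omega$ under the product of the two geodesic flows.

Let $T$ be the supremum, over initial points in phase space, of the measure of the set of $(s,t)\in[-\delta,\delta]^2$ for which the trajectory lies in $\Omega$. The integrated symbol has derivatives $O(Tw^{-|\alpha|})$. By the Calderón–Vaillancourt theorem, (12) is $O(T)+O(h^\infty)$.

On $\Omega$ we have $|\xi|_g=\mu_1+O(w)$ and $|\xi\pm\mu_3\nabla_xd|_g=\mu_2+O(r)$. In the notation of Lemma 4, these relations imply

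$$\partial_sD=\pm\frac{\mu_2^2-\mu_1^2-\mu_3^2}{2\mu_1\mu_3}+O(r).$$

The same relation, with $\mu_1$ and $\mu_2$ interchanged, holds for $\partial_tD$. Up to sign, the two constants are cosines of angles of the triangle with sides $\mu_j$. They are therefore bounded away from $\pm1$, and Lemma 4 gives $T\lesssim r^2$.

The same argument applies to $H$. Hence (11) is

$$O\Big(\frac\lambda R\,r^2\Big)=O\big(\lambda^{2\eta}R^{-3}\big).$$

This establishes (8) and proves Theorem 2.
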